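\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\disc}{\operatorname{disc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
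\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Quartic $D_4$-fields with monogenic cubic resolvent]{Secondary terms and power savings for quartic $D_4$-fields with monogenic cubic resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of quartic $D_4$-fields with monogenic cubic resolvent, of given signature and conductor less than $X$, is $c_1X^{3/4}\log X+c_2X^{3/4}+O(X^{1/2+\ep})$, with explicit constants. The same holds, with doubled constants, for the associated classes of binary quartic forms, and the exponent $1/2$ cannot be lowered in both statements. The previous error term, due to Tsang and Xiao, was $O(X^{3/4}(\log X)^{3/4})$. We also prove an asymptotic formula with a power saving when these fields are ordered by discriminant, where the order of magnitude was not known.
\end{abstract}

\maketitle
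\tableofcontents

\section{Introduction}

By Bhargava's parametrization of quartic rings \cite{Bha}, the ring of integers of a quartic field $L$ has a unique cubic resolvent ring. When this ring has the shape $\bZ[\omega]$, one says that $L$ has \emph{monogenic cubic resolvent}. Wood \cite{Wood} showed that this happens exactly when the ring of integers is one of the rings $Q_F$ which Birch--Merriman \cite{BM} and Nakagawa \cite{Nak} attach to integral binary quartic forms $F$. We call $F$ \emph{maximal} if $Q_F$ is a maximal order, and we put $L_F=Q_F\otimes\bQ$.

A quartic field $L$ is a \emph{$D_4$-field} if its Galois closure has dihedral group of order eight. It then has a unique quadratic subfield $K$, and its \emph{conductor} is $\cC(L)=\disc(L)/\disc(K)$. Let $N^{(r_2)}(X)$ be the number of isomorphism classes of quartic $D_4$-fields with monogenic cubic resolvent, $r_2$ complex places, and $|\cC(L)|<X$. Let $M^{(r_2)}(X)$ be the number of $\GL_2(\bZ)$-classes of maximal forms which define these fields. Put
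\[
\fS=\frac1{\zeta(2)}\prod_p\Bigl(1-\frac{2p-1}{p^3}\Bigr),\qquad
\fS'=\frac1{\zeta(2)}\prod_p\Bigl(1-\frac{p+\chi(p)(p-1)}{p^3}\Bigr),\qquad
\Omega=\frac{\sqrt2\,\Gamma(1/4)^2}{3\sqrt\pi},
\]
where $\chi$ is the non-trivial character modulo $4$. The main theorem of Tsang and Xiao \cite[Theorem 1.3]{TX} states that
\begin{equation}\label{TX}
M^{(r_2)}(X)=\frac{\Omega}{16}\,\fr(r_2)\,\fS\,X^{3/4}\log X+O\bigl(X^{3/4}(\log X)^{3/4}\bigr),
\end{equation}
with $\fr(0)=1$, $\fr(1)=\sqrt2$, $\fr(2)=1+\sqrt2$. We know of no later improvement. Our main result is the following.

\begin{theorem}\label{main}
For every $\ep>0$, each of $N^{(r_2)}(X)$ and $\frac12M^{(r_2)}(X)$ equals
\[
\frac{\Omega}{32}X^{3/4}\Bigl(\fr(r_2)\,\fS\,(\log X+c_0)+\pi\,\fs(r_2)\Bigr)+O_\ep\bigl(X^{1/2+\ep}\bigr),
\]
where $\fs(0)=\sqrt2\,\fS'$, $\fs(1)=-\sqrt2\,\fS$, $\fs(2)=\sqrt2\,\fS+2\fS'$, and, with $\gamma$ Euler's constant,
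\[
c_0=4\gamma-8\frac{\zeta'(2)}{\zeta(2)}-\frac65\log2-\frac43 .
\]
\end{theorem}

Theorem \ref{main} becomes false if $1/2$ is replaced by any smaller exponent, because the two counts differ by at least that much.

\begin{theorem}\label{sharp}
For $r_2=0,2$ and large $X$, we have $M^{(r_2)}(X)-2N^{(r_2)}(X)\gg X^{1/2}$.
\end{theorem}

We do not prove a lower bound for the error term in either count taken separately.

\begin{remark}
In \cite{TX} the functions $M^{(r_2)}$ and $N^{(r_2)}$ are identified. However, Wood's bijection records the generator $\omega$ modulo $\bZ$, and $\pm\omega$ give the inequivalent forms $\pm F$; see Lemma \ref{classes}. So \eqref{TX} is correct for classes of forms, but its constant must be halved for fields.
\end{remark}

Now let $N_{\disc}^{(r_2)}(X)$ count the same fields subject to $|\disc(L)|<X$, and let $N_{\disc}(X)$ be the sum over $r_2$. Tsang and Xiao \cite[Theorem 1.8]{TX} obtained $X^{1/2}(\log X)^2\ll N_{\disc}(X)\ll X^{1/2+o(1)}$, and they suspected that the lower bound is the true order. We confirm this in a precise form.

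\begin{theorem}\label{discthm}
There are an absolute constant $\delta>0$ and real polynomials $P_0,P_1,P_2$, with leading terms $\frac{\fS}{36}t^2$, $\frac{\pi\fS}{36}t$ and $\frac{\fS}{12}t^2$ respectively, such that
\[
N_{\disc}^{(r_2)}(X)=X^{1/2}P_{r_2}(\log X)+O\bigl(X^{1/2-\delta}\bigr).
\]
In particular $N_{\disc}(X)\sim\frac{\fS}{9}X^{1/2}(\log X)^2$.
\end{theorem}

Thus, by discriminant, the three signatures occur in the proportions $1/4$, $0$ and $3/4$.

One may compare these results with those for the family of all quartic $D_4$-fields. That family was counted by conductor by Altu\u{g}, Shankar, Varma and Wilson \cite{ASVW}, and Friedrichsen \cite{Fri} found a secondary term. It was counted by discriminant by Cohen, Diaz y Diaz and Olivier \cite{CDO}; see \cite{MT} for a sharper error term. Our fields have density zero in that family, so these works do not apply. The polynomial $y(x^2-y)$ which appears below also occurs, without a divisor weight, in Xiao's count of elliptic curves with a rational $2$-torsion point \cite{Xiao}.

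\subsection{Structure of the argument}
We start from the three families of forms found in \cite{TX}, and from the planar coordinates $(x,y)$ used there. In Section \ref{forms} we determine how many forms give each field. The problem becomes one of counting triples $(x,u,v)$, with $y=uv$ or $y=u^2+v^2$, under square-free conditions on $(u,v)$ and on $w=x^2-y$.

The central result is Theorem \ref{box}. It counts the triples with $|y|\asymp Y$ and $|w|\asymp W$ with error $O((YW)^{1/2+\ep})$, however skew the region is. The sieve introduces conditions $m^2\mid w$ and $n^2\mid y$. When $(mn)^2\le\min(Y,W)$, we apply Poisson and Voronoi summation to all three variables, smoothing on a scale which depends on $mn$ (Section \ref{small}). For larger $mn$ we use Gauss sums and a bound of Browning and Heath-Brown \cite{BHB} for conics (Section \ref{sieve}). Fixing the cofactors of large square divisors in this way goes back to Estermann \cite{Est}. Theorems \ref{main} and \ref{sharp} follow in Section \ref{cond}.

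For the discriminant, Theorem \ref{box} saves a power unless $w$ is very small. In Section \ref{discsec} we treat each small $w$ by Hooley's method \cite{Hoo} for the divisors of a quadratic polynomial.

We write $e(t)=e^{2\pi it}$ and $c_q$ for the Ramanujan sum. Implied constants may depend on $\ep$, whose value may change from line to line. Results of \cite{TX} are numbered as in the arXiv version.

\section{Maximal dihedral forms and the fields they define}\label{forms}

For $i=1,2,3$, the $i$-th family of \cite{TX} consists of the forms $F=Af^2+Bfg+Cg^2$ with $A,B,C\in\bZ$, where $(f,g)$ is given in the table. We treat the families as disjoint sets, and we attach to $F$ the triple $(x,u,v)$ in the last column.
\[
\begin{array}{c|c|c}
i&(f,g)&(x,u,v)\\\hline
1&(z_1^2,\ z_2^2)&(2B,\ 4A,\ 4C)\\
2&(z_1^2+z_2^2,\ z_1z_2)&(4A-C,\ 4A-2B+C,\ 4A+2B+C)\\
3&(z_1^2-z_2^2,\ z_1z_2)&(4A+C,\ 4A-C,\ 2B)
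\end{array}
\]
In the \emph{split case} $i=1,2$, view $\alpha=(u,v)$ as an element of $\cO=\bZ\times\bZ$, with norm $\Nm\alpha=uv$. In the \emph{definite case} $i=3$, view it as $u+v\sqrt{-1}$ in $\cO=\bZ[\sqrt{-1}]$, with $\Nm\alpha=u^2+v^2$. Put
\[
y=\Nm\alpha,\qquad w=x^2-y,\qquad D=B^2-4AC .
\]
Then $w=4D$ in the split case, $w=-4D$ in the definite case, and $\disc(F)=yD^2$. We always assume that $yD\ne0$. Up to a power of $2$, and a substitution invertible over $\bZ[\frac12]$ or $\bZ[\frac12,\sqrt{-1}]$ respectively, $F$ equals
\begin{equation}\label{even}
uz_1^4+2xz_1^2z_2^2+vz_2^4\qquad\text{or}\qquad\bar\alpha z_1^4+2xz_1^2z_2^2+\alpha z_2^4 .
\end{equation}

Say that $F$ has \emph{signature} $r_2$ if it has $4-2r_2$ real roots. In the split case with $u>0$, \eqref{even} shows that $r_2=1$ if $y<0$, that $r_2=0$ if $y,w>0>x$, and that $r_2=2$ otherwise. In the definite case every non-zero real combination of $f$ and $g$ is indefinite, so $r_2=0$ if $w<0$ and $r_2=2$ if $w>0$.

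\begin{lemma}\label{maximal}
The form $F$ is maximal at an odd prime $p$ if and only if $p^2\nmid w$ and $\alpha$ is not divisible by the square of a prime ideal of $\cO$ above $p$. It is maximal at $2$ if and only if $A,B,C$ are not all even and
\begin{enumerate}[(a)]
\item for $i=1$: none of $A$, $C$, $A+B+C$ is divisible by $4$, and $A,B,C$ are not all congruent modulo $4$;
\item for $i=2,3$: we have $4\nmid u$, and if $B$ is even and $C$ is odd, then $4\nmid A$ and $4\nmid A+B+C$.
\end{enumerate}
If $F$ is maximal, then $D$ is $1$ or the discriminant of a quadratic field.
\end{lemma}

\begin{proof}
The conditions at $2$ are parts (b) of \cite[Theorems 4.1--4.3]{TX}. We give a proof for odd $p$, since for $i=3$ our condition differs from the one printed, but not used, there.

An imprimitive form is not maximal. For a primitive form, $\operatorname{Spec}Q_F$ is the subscheme $F=0$ of the projective line (see \cite{Wood}), and maximality means regularity. This can be tested over the maximal unramified extension of $\bZ_p$, so it is enough to treat the first form $G$ in \eqref{even} over that ring. Regularity fails exactly when $G$ has a multiple root modulo $p$ at which its value is divisible by $p^2$.

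At the roots $\infty$ and $0$ this says $p^2\mid u$ and $p^2\mid v$. Any other multiple root $z$ has $p\nmid uv$ and $p\mid uz^2+x$. As $uG(z,1)=(uz^2+x)^2-w$, regularity fails at such a root exactly when $p\nmid uv$ and $p^2\mid w$. If instead $p\mid uv$ and $p^2\mid w$, then $p\mid x$ and $p^2\mid uv$, so $p^2\mid u$, or $p^2\mid v$, or $G$ is imprimitive. Finally, an imprimitive $G$ has $p^2\mid w$. This proves the criterion. The last assertion follows from the criteria, which give $D/4\equiv2,3\pmod 4$ when $B$ is even.
\end{proof}

Let $\cT$ be the set of maximal forms in the three families.

\begin{lemma}\label{classes}
Let $F\in\cT$ have $D\ne1$, and put $D^*=w/4=\pm D$.
\begin{enumerate}[(a)]
\item $L_F$ is a $D_4$-field if and only if neither $y$ nor $yD$ is a square. In that case $\disc(L_F)=yD^2$ and $\cC(L_F)=yD$.
\item Every class of maximal forms defining a $D_4$-field has exactly two elements in $\cT$. They have $D\neq1$.
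\item If $L_F$ is a $D_4$-field, then the number of classes of maximal forms defining it is
\[2\,\#\{l\in\bZ: l(x+D^*l)\in\{0,-2\}\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over $K=\bQ(\sqrt D)$ the form is $A$ times a product of conjugate quadratic forms. So $L_F=K[\sqrt\beta]$, where the norm of $\beta$ equals $\disc(F)$, and hence $y$, modulo squares. The claim is now the usual criterion for such an algebra to be a $D_4$-field.

(b) By \cite[Corollary 2.5]{TX}, the class meets exactly one family. By the uniqueness statement in \cite[Proposition 2.1]{TX}, a substitution relating two of its members in that family preserves $z_1z_2$, $z_1^2-z_2^2$ or $z_1^2+z_2^2$, respectively, up to sign. It is therefore a signed permutation matrix. These act through $A\leftrightarrow C$ for $i=1$, and through $B\mapsto-B$ for $i=2,3$. At a fixed point of these involutions $y$ is a square. Forms with $D=1$ are reducible.

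(c) By \cite[Theorem 1.1]{Wood}, classes of forms correspond bijectively to isomorphism classes of triples consisting of a quartic ring, a cubic resolvent $R$, and a generator of $R$ modulo $\bZ$. The non-trivial automorphism of $L_F$ permutes its embeddings by a double transposition, so it acts trivially on $R$. We must therefore count the generators of $R$ modulo $\bZ$.

For $F=\sum a_jz_1^jz_2^{4-j}$, the ring $R$ is the quotient of $\bZ[t]$ by
\[
t^3-a_2t^2+(a_1a_3-4a_0a_4)t-(a_1^2a_4+a_0a_3^2-4a_0a_2a_4).
\]
This has the root $B$, $2A$, $-2A$ for $i=1,2,3$. Moving that root to $0$ gives $t(t^2\pm xt+D^*)$. So the generators correspond to the integer solutions of the index form equation $k(k^2+xkl+D^*l^2)=\pm1$. Up to sign $k=1$, and the formula follows.
\end{proof}

We shall often use two standard bounds. First, a pair $(x,y)$ comes from $O(|y|^\ep)$ forms. Second, for non-zero integers $a,b$ and $U\ge1$ we have \cite{Est}
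\begin{equation}\label{pell}
\#\{(x,k)\in\bZ^2:x^2-ak^2=b,\ |x|,|k|\le U\}\ll(|ab|U)^\ep .
\end{equation}
Put $\varpi(F)=1/2$ if $D\mid x$, and $\varpi(F)=1$ otherwise.

\begin{proposition}\label{reduction}
Let $F$ run over the forms in $\cT$ of signature $r_2$. Then $4N^{(r_2)}(X)$ and $2M^{(r_2)}(X)$ both equal $\#\{F:|yD|<X\}+O(X^{1/2+\ep})$, and
\[
4N_{\disc}^{(r_2)}(X)=\sum_{D\ne1,\ |y|D^2<X}\varpi(F)+O(X^{1/3+\ep}).
\]
\end{proposition}

\begin{proof}
Let $\lambda\in\{1,2\}$, and consider the forms with $D\ne1$ and $|y||D|^\lambda<X$. We claim that only $O(X^{1/(\lambda+1)+\ep})$ of them satisfy one of the following conditions.
\begin{enumerate}[(1)]
\item $y=k^2$. Let $n_1,n_2$ be the two smallest in absolute value of the non-zero integers $k$, $x-k$, $x+k$. They determine $(x,k)$ up to $O(1)$ choices, and $|n_1n_2|^{\lambda+1}\ll X$.
\item $yD$ is a square. Then $4y=Dk^2$ with $k\in\bZ$. So $|D|^{\lambda+1}\ll X$ and $(2x)^2-Dk^2=\pm16D$, and \eqref{pell} applies.
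\item $\pm x\in\{0,D^*+2,2D^*+1\}$. Then $|y|\ge|D|$, so $|D|^{\lambda+1}\le X$.
\end{enumerate}
By Lemma \ref{classes}, every other form defines a $D_4$-field which arises from exactly $4/\varpi(F)$ elements of $\cT$. This gives the last formula. For the first assertion it remains to discard the forms with $|yD|<X$ and $D\mid x$, $x\ne0$; those with $D=1$ are among them, apart from $O(1)$. These forms have $x\ll(X/|D|)^{1/2}$, so they number $\ll X^{1/2+\ep}\sum_D|D|^{-3/2}$.
\end{proof}

\section{The number of triples with prescribed square divisors}\label{small}

In this section, sums over $\alpha=(u,v)$ are restricted to $u>0$ in the split case.

Write $\bar\phi$ for the mean of a periodic function $\phi$. For $\phi$ on $\bZ$, put
\[
\fc(\phi)=\lim_{U\to\infty}\Bigl(\sum_{1\le u\le U}\frac{\phi(u)}u-\bar\phi\log U\Bigr).
\]
For a periodic function $\theta(u,v)$, let $\theta_1(u)$ be its mean over $v$ and $\theta_2(v)$ its mean over $u$. In the split case define
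\[
\fm_\theta(y)=\bar\theta\log|y|+\fc(\theta_1)+\fc\bigl(v\mapsto\theta_2(v\operatorname{sgn}y)\bigr).
\]
In the definite case put $\fm_\theta(y)=\pi\bar\theta$ for $y>0$ and $\fm_\theta(y)=0$ for $y<0$.

A \emph{weight} is a function $\psi(x,u,v)$ from $(\bZ/64\bZ)^3$ to $[0,1]$. Let $\psi^\flat$ be its mean over $x$, and put $\fm=\fm_{\psi^\flat}$. In the split case we require that $\psi^\flat_1$ and $\psi^\flat_2$ do not change when the argument is multiplied by an odd integer.

A \emph{$(Y,W)$-region} is a subset of
\[
\{(x,y)\in\bR^2:Y\le|y|\le2Y,\ W\le|x^2-y|\le2W\}
\]
defined by $O(1)$ polynomial inequalities of degree $O(1)$. We write
\[
H=\max(Y,W)^{1/2},\qquad Z=\min(Y,W),\qquad T=Y^{1/2},\qquad P=W/H,
\]
so that
\begin{equation}\label{params}
H=\max(P,T),\qquad Z=T\min(P,T),\qquad PT^2=HZ,\qquad HZ^{1/2}=(YW)^{1/2}.
\end{equation}
On such a region
\begin{equation}\label{strip}
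|x|-|y|^{1/2}\ll P .
\end{equation}
Indeed, if $W\ge Y/4$ then $P\asymp H$. Otherwise $y>0$, and the left side is $(x^2-y)/(|x|+y^{1/2})$. This also shows that $P\gg T$ if the region has a point with $y<0$.

\begin{proposition}\label{poisson}
Let $\cB$ be a $(Y,W)$-region and $\psi$ a weight. Let $m,n$ be coprime odd positive integers, with $m$ square-free and $mn\le Z^{1/2}$. Then
\[
\sum_{\substack{(x,\,n^2\Nm\alpha)\in\cB\\ m^2\mid x^2-n^2\Nm\alpha}}\psi(x,\alpha)
=\frac1{m^2n^2}\sum_{r\mid m}\frac{\varphi(r)}{r^2}\iint_\cB\fm\Bigl(\frac y{n^2r^4}\Bigr)dx\,dy+O\Bigl(\frac{H^{1+\ep}Z^{1/2}}{mn}\Bigr).
\]
\end{proposition}

\subsection{Voronoi summation}
For $\beta=(b_1,b_2)\in\bZ^2$, put $\nu(\beta)=4b_1b_2$ in the split case and $\nu(\beta)=b_1^2+b_2^2$ in the definite case. We need the classical summation formula in the following shape.

\begin{lemma}\label{voronoi}
Let $\theta(\alpha)=\sum_{\beta\bmod Q}\hat\theta(\beta)e(\alpha\cdot\beta/Q)$. Let $G$ be smooth and compactly supported in $y\neq0$, and in $y>0$ in the definite case. Then
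\[
\sum_\alpha\theta(\alpha)G(\Nm\alpha)=\int G(y)\fm_\theta(y)\,dy+\sum_{\nu(\beta)\ne0}\hat\theta(\beta)\int G(y)\,\mathcal K\Bigl(\frac{2\pi|\nu(\beta)y|^{1/2}}Q\Bigr)dy .
\]
Here $\mathcal K$ depends only on the signs of $b_1,b_2,y$. It is one of the Bessel functions $\pi J_0$, $\pi iH_0^{(1)}$, $-\pi iH_0^{(2)}$ if $\nu(\beta)y>0$, and it is $2K_0$ if $\nu(\beta)y<0$.
\end{lemma}

\begin{proof}
The definite case is Poisson summation in polar coordinates. In the split case we may assume that $G$ is supported in $y>0$. Take a smooth compactly supported $\phi$ with $\phi=1$ on $[0,1]$, and put $\ell=\log U+\int_1^\infty\phi(t)\,dt/t$. For large $U$ we may insert $\phi(u/U)\phi(v/U)$ into the sum, and then we apply Poisson summation.

The terms with $b_2=0$ add up to $\int G$ times
\[\sum_{u\ge1}\theta_1(u)\phi(u/U)/u=\bar\theta\ell+\fc(\theta_1)+o(1),\]
and similarly for $b_1=0$. The term $\beta=0$, which has now been counted twice, is $\bar\theta\int G(y)(2\ell-\log y)\,dy$. This gives the main term as $U\to\infty$.

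For $b_1b_2\ne0$, a smooth dyadic piece $u\asymp2^j$ of the Fourier integral is $O_k((2^j|b_1|+2^{-j}|b_2|)^{-k})$, uniformly in $U$. So we may pass to the limit termwise. The resulting kernel $\int_0^\infty e((b_1u+b_2y/u)/Q)\,du/u$ is the stated Bessel function.
\end{proof}

\subsection{Proof of Proposition \ref{poisson}}
Put $\Lambda=Z^{1/2}/(mn)$, so that $1\le\Lambda\le H$. The error we want is $O(H^{1+\ep}\Lambda)$. By splitting $\cB$ and changing the sign of $x$, we may assume that $x\ge0$ on $\cB$ and that $y$ has constant sign, positive in the definite case.

\emph{Smoothing.} Use the coordinates $(z,\tau)$ given by $|y|^{1/2}=T\tau$ and $x=Pz+T\tau$. Then $dx\,dy=2HZ\tau\,dz\,d\tau$. By \eqref{strip}, $\cB$ becomes a semi-algebraic set of bounded complexity on which $z\ll1$ and $1\le\tau\le\sqrt2$. Its boundary consists of $O(1)$ points and arcs of bounded length. Convolve the indicator functions of its inner and outer parallel sets at distance $1/(10\Lambda)$ with a bump function of that radius. We obtain smooth functions $0\le\Phi^-\le1_\cB\le\Phi^+\le1$, supported on $z\ll1$, $\frac12\le\tau\le2$, such that in these coordinates
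\begin{equation}\label{smooth}
\|\Phi^+-\Phi^-\|_1\ll\Lambda^{-1},\qquad\|\partial\Phi^\pm\|_1\ll_k\Lambda^{k-1}\quad\text{for every derivative $\partial$ of order $k\ge1$}.
\end{equation}
Replacing $1_\cB$ by $\Phi^\pm$ changes the main term by $O(H^{1+\ep}Z/(m^2n^2\Lambda))=O(H^{1+\ep}\Lambda)$. Since $\psi\ge0$, it suffices to prove the formula with $\Phi=\Phi^\pm$ in place of $1_\cB$. The smoothed sum is
\[
\frac1{m^2}\sum_{q\mid m^2}\sum_{x,\alpha}\theta(x,\alpha)\Phi(x,n^2\Nm\alpha),\qquad\theta(x,\alpha)=\psi(x,\alpha)\,c_q(x^2-n^2\Nm\alpha).
\]
Fix $q$, write $q=r^2s$ with $rs\mid m$, and put $Q=64q$. Apply Lemma \ref{voronoi} for each $x$.

\emph{The main term.} In the split case, the mean of $c_q(x^2-n^2uv)$ over $v$ is $c_q(x^2)$ if $q\mid u$, and $0$ otherwise. In the definite case, the mean of $c_q(x^2-n^2\Nm\alpha)$ over $\alpha$ is $\chi(q)c_q(x^2)/q$. Hence
\[
\fm_{\theta(x,\cdot)}(y/n^2)=q^{-1}c_q(x^2)\,\ell_x(y),
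\]
where $\ell_x(y)=a\log|y|+b$ with $a\ll1$ and $b\ll\log2H$, and $\ell_x$ has period $64$ in $x$. The mean of $\ell_x(y)$ over $x$ is $\fm(y/(nq)^2)$, multiplied by $\chi(q)$ in the definite case. The mean of $c_q(x^2)$ is $\varphi(r)$ if $s=1$, and $0$ otherwise. So replacing the sum over $x$ by an integral against these means gives the stated main term.

To bound the cost of doing so, fix the class of $x$ modulo $64$, and with it $\ell=\ell_x$. Differentiate $\int\Phi(x,y)\ell(y)\,dy$ with respect to $x$, taking either $\tau$ or $z$ as the variable of integration. By \eqref{smooth}, its total variation is $\ll\min(T^2,PT)\log2H=Z\log 2H$. Also $c_q(x^2)=\sum_{d\mid(q,x^2)}d\mu(q/d)$, and $d\mid x^2$ defines a single arithmetic progression. The cost is therefore $O(H^\ep Z/(mn)^2)=O(H^\ep\Lambda^2)$, which is acceptable.

\emph{The dual sum.} After Poisson summation in $x$, the remaining terms become
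\begin{equation}\label{dual}
\frac1{m^2n^2}\sum_{h\in\bZ}\sum_{\nu(\beta)\ne0}\hat\theta(h,\beta)I(h,\beta),\qquad I(h,\beta)=\iint\Phi(x,y)\,e(\xi x)\,\mathcal K(2\pi\eta|y|^{1/2})\,dx\,dy,
\end{equation}
where $\xi=h/Q$ and $\eta=|\nu(\beta)|^{1/2}/(nQ)$. Put $j=n^2h^2-\nu(\beta)$. Evaluating the quadratic Gauss sums in $x,u,v$ modulo $q$ gives
\begin{equation}\label{gauss}
\hat\theta(h,\beta)\ll q^{-3/2}\Bigl|\sum_{a\bmod q}\Bigl(\frac aq\Bigr)e\Bigl(\frac{aj}q\Bigr)\Bigr|\le q^{-3/2}s^{1/2}|c_{r^2}(j)|\le q^{-3/2}s^{1/2}(j,r^2).
\end{equation}
Define
\[
R_0=1+P|\xi|+T\bigl||\xi|-\eta\bigr|,\qquad R=1+P|\xi|+\frac{T|j|}{n^2Q^2(|\xi|+\eta)}\ge R_0 .
\]
We claim that for every $k\ge0$,
\begin{equation}\label{decay}
I(h,\beta)\ll_k H^{1+\ep}Z\,(1+\eta T)^{-1/2}R^{-1}(1+R/\Lambda)^{-k}.
\end{equation}
The function $\mathcal K(2\pi t)$ is a sum of at most two terms $e(\pm t)\omega(t)$, with
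\[t^k\omega^{(k)}(t)\ll_k(1+t)^{-1/2}\log(2+1/t).\]
For $K_0$ one may insert any negative power of $1+t$ on the right. The phase in $I(h,\beta)$ is then $P\xi z+T(\xi\pm\eta)\tau$. Integration by parts using \eqref{smooth} gives \eqref{decay} with $R_0$ in place of $R$. If $\nu(\beta)>0$, then $R=R_0$. If $\nu(\beta)<0$, then $R\le R_0+2\eta T$. In that case either $y<0$, so that $P\gg T$ and $R\ll R_0$, or $y>0$ and the extra decay of $K_0$ makes up the difference. This proves \eqref{decay}.

There are $(HR_1)^{O(1)}$ terms with $R\le R_1$, so those with $R>H^\ep\Lambda$ are negligible. Each pair $(h,j)$ among the rest comes from $O(H^\ep)$ vectors $\beta$. Restrict $R$ to a dyadic range, whose upper end we again call $R$. Omitting factors $H^\ep$ from now on, we must show that
\[
E=\frac{HZs^{1/2}}{m^2n^2q^{3/2}R}\sum_{h,j}\frac{(j,r^2)}{(1+\eta T)^{1/2}}\ll H\Lambda\qquad\text{for }R\ll\Lambda .
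\]
We use $|h|\le QR/P$, $mR\ll Z^{1/2}\le H$, and $\sum_{0<|j|\le J}(j,r^2)\ll Jr^\ep$. There are three cases.

(1) \emph{Terms with $j=0$.} Here $\eta=|\xi|\ne0$. The sum is at most
\[r^2\sum_{0<|h|\le QR/P}(|h|T/Q)^{-1/2}\ll r^2q\,(R/PT)^{1/2}.\]
Since $PT\ge Z$, we get $E\ll HZ^{1/2}r/(mn)^2\le H\Lambda$.

(2) \emph{Terms with $j\ne0$ and $\eta<|\xi|/2$.} Here $0<|h|\ll qR/H$ and $|j|\le2n^2h^2$. The sum is $O(n^2(qR/H)^3)$. Since $s^{1/2}q^{3/2}\le m^3$, we get $E\ll mR^2Z/H^2\ll H\Lambda$.

(3) \emph{Terms with $j\ne0$ and $\eta\ge|\xi|/2$.} Here $1/(nQ)\le\eta\ll R/\min(P,T)=RT/Z$. In a dyadic range $\eta\asymp\eta_0$ we have $j\ll n^2q^2\eta_0R/T$, and there are $O(1+qR/P)$ values of $h$. Using \eqref{params} and $(qs)^{1/2}\le m$, we get
\[
E\ll\frac{(qs)^{1/2}}{m^2}(P+qR)(T\eta_0)^{1/2}\ll\Bigl(\frac Pm+mR\Bigr)\frac{TR^{1/2}}{Z^{1/2}}\ll HR^{1/2},
\]
because $PT\le HZ^{1/2}$. This completes the proof.\qed

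\section{A square-free sieve}\label{sieve}

Put
\[
\kappa=2\gamma-4\frac{\zeta'(2)}{\zeta(2)}-\frac85\log2,\qquad\varrho_s=\frac{\fS}8(\log|y|+\kappa),\qquad\varrho_d=\frac{\pi\fS'}{16}.
\]
With $w=x^2-y$, define $\varrho^{(r_2)}(x,y)$ by the following table.
\[
\begin{array}{c|ccc}
&y>0,\ w>0&\ y<0\ &\ w<0\\\hline
r_2=0&\varrho_s/2&0&\varrho_d\\
r_2=1&0&\varrho_s&0\\
r_2=2&\varrho_s/2+\varrho_d&0&\varrho_s
\end{array}
\]

\begin{theorem}\label{box}
Let $Y,W\ge1$, and let $\cB$ be a $(Y,W)$-region which is symmetric under $x\mapsto-x$. The number of $F\in\cT$ of signature $r_2$ with $(x,y)\in\cB$ is
\[
\iint_\cB\varrho^{(r_2)}(x,y)\,dx\,dy+O\bigl((YW)^{1/2+\ep}\bigr).
\]
\end{theorem}

\subsection{Large square divisors}
Consider a non-singular ternary quadratic form with integral matrix. Let $\Delta$ be the absolute value of its determinant, and $\Delta_0$ the greatest common divisor of its $2\times2$ minors. By \cite[Corollary 2]{BHB}, its primitive zeros in a box $|x_i|\le B_i$, with all $B_i\ge1$ and volume $V$, number
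\begin{equation}\label{conic}
\ll\Delta^\ep\bigl(1+(V\Delta_0^{3/2}/\Delta)^{1/3}\bigr).
\end{equation}
The same bound holds in any symmetric convex body of volume $V$. Indeed, if the lattice points of the body lie in a plane, there are at most four primitive zeros. Otherwise its successive minima are at most $1$, and in a reduced basis of $\bZ^3$ it lies in such a box of volume $O(V)$. The change of basis preserves $\Delta$ and $\Delta_0$.

\begin{lemma}\label{tail}
Let $Y,W\ge1/2$. The number of integer solutions of $x^2=an^2+bm^2$, with $m,n$ odd, positive and coprime, and
\[
Y\le|a|n^2\le2Y,\qquad W\le|b|m^2\le2W,\qquad mn>Z^{1/2},
\]
is $O(H^{1+\ep}Z^{1/2})$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $Y=H^2$ and $W=Z$. Restrict to dyadic ranges $m\asymp M$, $n\asymp N$. Then $M\ll Z^{1/2}\ll MN$ and $N\ll H$.

Suppose first that $(MN)^2\le HZ^{1/2}$. For fixed $m,n$, the number of solutions is at most
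\[
\frac1{n^2}\sum_{q\mid n^2}\ \sum_{\substack{c\bmod q\\(c,q)=1}}\ \sum_{|x|\le2H}e\Bigl(\frac{cx^2}q\Bigr)\sum_{|b|\le2Z/m^2}e\Bigl(\frac{-cbm^2}q\Bigr).
\]
The term $q=1$ is $O(HZ/(mn)^2)$. For $q>1$ the sum over $x$ is $O(Hq^{-1/2}+q^{1/2}\log q)$. The absolute values of the sums over $b$ add up over $c$ to $O(q\log q)$. So the terms with $q>1$ give $O(H^\ep(H/n+n))$. The total over $m$ and $n$ is
\[
\ll H^\ep\Bigl(\frac{HZ}{MN}+HM+MN^2\Bigr)\ll H^{1+\ep}Z^{1/2}.
\]

Suppose next that $(MN)^2>HZ^{1/2}$. Fix $a,b$, which satisfy $|a|\asymp H^2/N^2$ and $|b|\asymp Z/M^2$, and take $x\ge0$. By \eqref{strip}, the primitive vector $(x,n,m)$ lies in a parallelepiped
\[x-|a|^{1/2}n\ll Z/H,\qquad n\ll N,\qquad m\ll M\]
of volume $O(MNZ/H)$. We have $\Delta=|ab|$ and $\Delta_0=(a,b)$. So \eqref{conic} allows $O(H^\ep(1+(a,b)^{1/2}MN/H))$ solutions. Since $(a,b)^{1/2}$ is bounded on average, the total is
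\[
\ll H^\ep\Bigl(\frac{H^2Z}{(MN)^2}+\frac{HZ}{MN}\Bigr)\ll H^{1+\ep}Z^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{box}}
Fix a family. Let $\psi$ be the indicator function of the triples $(x,u,v)$ which come from a form in that family satisfying the conditions at $2$ in Lemma \ref{maximal}. It has period $64$.

For $i=1$ and each $A\not\equiv0\pmod4$, half of the pairs $(B,C)$ satisfy these conditions. So $\psi^\flat_1(u)=\psi_2^\flat(u)$ is $1/16$ when $4\mid u$ and $16\nmid u$, and is $0$ otherwise. For $i=2$ and each $u\not\equiv0\pmod4$, three quarters of the pairs $(A,B)$ satisfy them, and $(x,v)$ runs over a coset of a lattice of index $32$. So $\psi^\flat_1(u)=\psi_2^\flat(u)$ is $3/128$ when $4\nmid u$, and is $0$ otherwise. For $i=3$ the triples form a lattice of index $16$, and a proportion $9/16$ of them satisfy the conditions. Thus $\psi$ is a weight, and $\fm(y)$ is respectively
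\begin{equation}\label{two}
\tfrac3{256}\bigl(\log|y|+2\gamma-\tfrac83\log2\bigr),\qquad\tfrac9{512}\bigl(\log|y|+2\gamma+\tfrac43\log2\bigr),\qquad\tfrac{9\pi}{256}1_{y>0}.
\end{equation}

Let $\cB$ be any $(Y,W)$-region for now. Let $S$ count the maximal forms in the family with $(x,y)\in\cB$, and with $u>0$ in the split case. By Lemma \ref{maximal},
\[
S=\sum_{m,\fk}\mu(m)\mu(\fk)\sum_{\substack{(x,\Nm\alpha)\in\cB\\ \fk^2\mid\alpha,\ m^2\mid x^2-\Nm\alpha}}\psi(x,\alpha),
\]
where $m$ is odd and $\fk$ runs over the ideals of $\cO$ of odd index $n$. Let $k$ be a generator of $\fk$, with positive coordinates in the split case. Put $g=(m,n)$, $m=gm'$ and $n=gn'$. As $m$ is square-free, $(m',n')=1$.

In the inner sum $g\mid x$. Writing $x=gx'$ and $\alpha=k^2\alpha'$ turns it into the sum of Proposition \ref{poisson} for $m',n'$. The new region is the image of $\cB$ under $(x,y)\mapsto(x/g,y/g^2)$, which is a $(Y/g^2,W/g^2)$-region. The new weight $\psi(gx',k^2\alpha')$ has the same function $\fm$. The sum is empty if $g^2>2Z$.

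For each $g$, use Proposition \ref{poisson} when $m'n'\le Z^{1/2}/g$, and use Lemma \ref{tail} with the divisor bound otherwise. The total error is $\ll\sum_gH^{1+\ep}Z^{1/2}g^{-2}$. The main term attached to $(m,\fk)$ is $O((Hmn)^\ep HZ/(g^3m'^2n'^2))$, so restoring the main terms with $m'n'>Z^{1/2}/g$ also costs $O(H^{1+\ep}Z^{1/2})$. Hence
\[
S=\iint_\cB\ \sum_{m,\fk}\frac{\mu(m)\mu(\fk)\,g}{m^2n^2}\sum_{r\mid m/g}\frac{\varphi(r)}{r^2}\,\fm\Bigl(\frac y{n^2r^4}\Bigr)dx\,dy+O\bigl((YW)^{1/2+\ep}\bigr).
\]

Let $G(z)$ be the series in the integrand with $(n^2r^4)^{-z}$ in place of the factor $\fm$. The integrand is $G(0)\fm(y)+G'(0)\bar\psi$ in the split case, and $G(0)\fm(y)$ in the definite case. We have $G=\prod_{p>2}G_p$, where
\[
G_p(z)=1-\frac1{p^2}-\frac{p-1}{p^{4+4z}}+\Bigl(1-\frac1p\Bigr)\Bigl(\Bigl(1-\frac1{p^{2+2z}}\Bigr)\Bigl(1-\frac{\chi_p}{p^{2+2z}}\Bigr)-1\Bigr).
\]
Here $\chi_p=1$ in the split case and $\chi_p=\chi(p)$ in the definite case. A calculation gives
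\[
G_p(0)=\Bigl(1-\frac1{p^2}\Bigr)\Bigl(1-\frac{p+\chi_p(p-1)}{p^3}\Bigr),\qquad\text{and}\qquad\frac{G_p'(0)}{G_p(0)}=\frac{4\log p}{p^2-1}\quad\text{if }\chi_p=1 .
\]
So $G(0)$ is $\frac{32}{15}\fS$ or $\frac{16}9\fS'$, and in the split case $G'(0)/G(0)=-4\zeta'(2)/\zeta(2)-\frac43\log2$. By \eqref{two}, the integrands for $i=1,2$ add up to $\varrho_s/2$, and the integrand for $i=3$ is $\varrho_d1_{y>0}$.

Finally, let $\cB$ be symmetric. The map $F\mapsto-F$ shows that the split forms with $u<0$ contribute as much as those with $u>0$. Divide $\cB$ according to the signs of $x,y,w$, and use the description of the signature in Section \ref{forms}. This gives the table.\qed

\section{Counting fields by conductor}\label{cond}

\begin{proof}[Proof of Theorem \ref{main}]
The set given by $|y|,|w|\ge1$ and $|yw|<4X$ is a disjoint union of $O((\log X)^2)$ symmetric $(Y,W)$-regions with $YW\le4X$. The part of $|yw|<4X$ on which $\min(|y|,|w|)<1$ contributes $O(X^{1/2}\log X)$ to the integral of $|\varrho^{(r_2)}|$. By Proposition \ref{reduction} and Theorem \ref{box}, both counts therefore equal
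\begin{equation}\label{integral}
\frac14\iint_{|yw|<4X}\varrho^{(r_2)}(x,y)\,dx\,dy+O(X^{1/2+\ep}).
\end{equation}
Substitute $y=tx^2$. The three columns of the table correspond to $0<t<1$, $t<0$ and $t>1$. The integral of $|y|^z$ over the corresponding part of $|yw|<4X$ is
\[
\frac{(4X)^{3/4+z/2}}{3/2+z}\int|t|^z|t(1-t)|^{-3/4-z/2}dt .
\]
The last integral is the beta value $\mathrm B(\frac14+\frac z2,\frac14-\frac z2)$, $\mathrm B(\frac14+\frac z2,\frac12)$ or $\mathrm B(\frac14-\frac z2,\frac12)$, respectively. Taking $z=0$, the three areas are $(4X)^{3/4}$ times $\sqrt2\,\Omega$, $\Omega$ and $\Omega$. Taking logarithmic derivatives and using $\frac{\Gamma'}\Gamma(\frac34)-\frac{\Gamma'}\Gamma(\frac14)=\pi$, the three means of $\log|y|$ are $\frac12\log4X-\frac23$ plus $0$, $-\pi/2$ and $\pi/2$. Insert these in \eqref{integral}, and note that $c_0=2\kappa+\log4-\frac43$.
\end{proof}

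\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{classes}, every field counted comes from at least two classes of forms. Let $j$ be odd, with $n_j=5j^2+5j+1$ square-free and greater than $1$. A positive proportion of the integers of either sign have these properties \cite{Ric}. The form
\[z_1^4+(10j+5)z_1^2z_2^2+5n_jz_2^4\]
is maximal by Lemma \ref{maximal}. It has $D=5$, $y=80n_j$ and $x=20j+10$. By Lemma \ref{classes}, it defines a $D_4$-field of conductor $400n_j$, and since $D\mid x$ this field comes from at least four classes. The signature is $0$ for $j<0$ and $2$ for $j>0$. For each sign the conductors are distinct, and $\gg X^{1/2}$ of them are below $X$.
\end{proof}

\section{Counting fields by discriminant}\label{discsec}

\subsection{Forms with a fixed quadratic subfield}
We need the following estimate, in which any polynomial dependence on $D$ is good enough.

\begin{proposition}\label{fixed}
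There is an absolute constant $\delta_0>0$ with the following property. For each $r_2$ and each discriminant $D$ of a quadratic field, there are real numbers $a_D,b_D$ such that, for $T\ge|D|$,
\[
\sum_F\varpi(F)=T(a_D\log T+b_D)+O\bigl(|D|^{O(1)}T^{1-\delta_0}\bigr).
\]
The sum is over $F\in\cT$ of signature $r_2$ with $B^2-4AC=D$ and $|y|<T^2$.
\end{proposition}

The next lemma follows Hooley \cite{Hoo}. We include a proof because we need congruence conditions and uniformity.

\begin{lemma}\label{hooley}
Let $d$ be a non-square integer, let $\theta:(\bZ/Q\bZ)^3\to[0,1]$, and put $\cL=2|d|Q$. There is a constant $\sigma\ll\cL^{O(1)}$ such that, for all $U\ge1$ and all bounded intervals $I$,
\[
\sum_{\substack{b^2-4ac=d\\0<a\le U,\ b/a\in I}}\theta(a,b,c)=\sigma U|I|+O\bigl(\cL^{O(1)}(1+|I|)U^{8/9}\bigr).
\]
\end{lemma}

\begin{proof}
In this proof implied constants may include factors $\cL^{O(1)}$. For fixed $a$, the weighted set of ratios $b/a$ has period $2Q$. Let $S_h$ be the sum of $\theta(a,b,c)e(hb/(2aQ))$ over $0<a\le U$ and $b$ modulo $2aQ$. By the Erd\H os--Tur\'an inequality with $U^{1/8}$ harmonics, it is enough to show that
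\begin{equation}\label{weyl}
S_0=2Q\sigma U+O(U^{1/2+\ep}),\qquad S_h\ll|h|U^{3/4+\ep}\quad(h\ne0).
\end{equation}

Write the binary quadratic form $(a,b,c)$ as $f\circ\left(\begin{smallmatrix}r&r'\\s&s'\end{smallmatrix}\right)$, with the matrix in $\SL_2(\bZ)$ and $f=(f_2,f_1,f_0)$ chosen as follows. If $d<0$, take $f$ reduced. The number of matrices then depends only on $f$. If $d>0$, require $f_2,f_0>0$, $f_1>f_2+f_0$, $r>0$ and $s\ge0$. There is then exactly one choice, by Zagier's reduction theory \cite[\S\S13--14]{Zag}: the bases in which a form has this shape are the pairs of consecutive lattice points on the boundary of the convex hull of the lattice points in a cone of positivity. In both cases the coefficients of $f$ are at most $|d|$ in size, and $a=f(r,s)\gg r^2+s^2$. So we may fix $f$, and we have $r,s\ll U^{1/2}$.

For a given primitive vector $(r,s)$, the classes of $b$ modulo $2aQ$ correspond to the second columns modulo $Q(r,s)$. Their total weight depends only on $(r,s)$ modulo $Q$. Counting primitive lattice points in the sector $f(r,s)\le U$ by M\"obius inversion gives the formula for $S_0$.

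Let $h\ne0$. The terms with $s=0$ contribute $O(1)$. For $s\ne0$ we have
\[
\frac b{2a}=\frac{s'}s-\frac{2f_2r+f_1s}{2sa}.
\]
So we may replace $e(hb/(2aQ))$ by $e(hs'/(sQ))$, at a total cost of $O(|h|U^\ep)$. Now fix $s$. Then $r$ runs over an interval, and $s'$ runs over the classes modulo $sQ$ with $rs'\equiv1\pmod s$. Write $|s|=s_1s_2$, where $s_2$ is the largest divisor prime to $Q$. The matrix modulo $Q$ depends only on $(r,s')$ modulo $s_1Q$.

Complete the sum over $r$ modulo $sQ$. Each complete sum is the product of a sum of at most $s_1Q^2$ bounded terms and a Kloosterman sum modulo $s_2$. By Weil's bound the latter is $O(|h|^{1/2}s_2^{1/2+\ep})$. Thus $s$ contributes $O(|h|^{1/2}U^{1/2+\ep}s_2^{-1/2})$. Finally,
\[\sum_{s_1s_2\ll U^{1/2}}s_2^{-1/2}\ll U^{1/4}\prod_{p\mid Q}(1-p^{-1/2})^{-1},\]
and \eqref{weyl} follows.
\end{proof}

\begin{lemma}\label{fixedperiodic}
Fix a family, a signature and a non-square $D$. Let $\theta(A,B,C)\in[0,1]$ have period $Q$. The sum of $\theta$ over the forms with these data and $0<|y|<T^2$ is
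\[T(a_\theta\log T+b_\theta)+O\bigl((2|D|Q)^{O(1)}T^{89/90}\bigr)\]
for $T\ge1$, where $a_\theta,b_\theta$ do not depend on $T$.
\end{lemma}

\begin{proof}
We allow implied constants to include powers of $2|D|Q$. Each value $x\ll T$ contributes $O(T^\ep)$. So we may replace $|y|<T^2$ by $|x|\le T$, and we may add or remove the forms with $|x|$ within $4|D|$ of $0$ or $T$. For $|x|>4|D|$ we have $y>0$, and the signature depends at most on the sign of $xu$.

In the split case $uv=x^2-4D$, so for $|x|>4|D|$ exactly one of $|u|,|v|$ is at most $|x|$. Call it $a$, call the other $c$, and put $b=2|x|$. In the definite case put $(a,b,c)=\pm(A,B,C)$ with $a>0$. Then $|x|$ differs from $a(4+b^2/(4a^2))$ by at most $|D|$. We are thus reduced to boundedly many sums of periodic weights over forms $(a,b,c)$ of discriminant $16D$ or $D$, with $a>0$ and $b/a\in J(a/T)$, where
\[
J(t)=[2,2/t]\qquad\text{or}\qquad J(t)=\{\tau:4+\tau^2/4\le1/t\}.
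\]
These intervals shrink as $t$ grows, and they are empty for $t>1$. Also $|J(t)|=\lambda/t+O(t^{-1/2})$ for $t\le1$, with $\lambda=2$ or $\lambda=0$.

Put $U=T^{44/45}$. Let $\rho(a)$ be the weight per unit length of the periodic set of ratios $b/a$. Lemma \ref{hooley} gives $\sum_{a\le t}\rho(a)=\sigma t+O(t^{8/9})$. So the terms with $a\le U$ contribute
\[
\sum_{a\le U}\rho(a)\Bigl(\frac{\lambda T}a+O\bigl((T/a)^{1/2}\bigr)\Bigr)=T(\lambda\sigma\log U+c')+O(T^{89/90})
\]
for a constant $c'$. Divide $(U,T]$ into $\lceil T^{1/15}\rceil$ equal intervals. On each one, enclose $J(a/T)$ between its values at the two endpoints, and apply Lemma \ref{hooley}. Here $|J|\ll T^{1/45}$, so this range contributes
\[
\sigma\int_U^T|J(a/T)|\,da+O\bigl(T^{1/45}(T^{14/15}+T^{1/15+8/9})\bigr)=T\Bigl(\lambda\sigma\log\frac TU+c''\Bigr)+O(T^{89/90}).
\]
Adding the two ranges proves the lemma.
\end{proof}

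\begin{proof}[Proof of Proposition \ref{fixed}]
Fix a family. No odd square greater than $1$ divides $w=\pm4D$. So by Lemma \ref{maximal} the sum is $\sum_\fk\mu(\fk)\Sigma_\fk(T)$, over ideals of odd index $n\le T$. Here $\Sigma_\fk(T)$ is the sum of $\varpi$ over the relevant forms which are maximal at $2$ and have $\fk^2\mid\alpha$. Lemma \ref{fixedperiodic}, with $Q=4|D|n^2$, gives
\begin{equation}\label{sigmak}
\Sigma_\fk(T)=T(a_\fk\log T+b_\fk)+O\bigl((|D|n)^{O(1)}T^{89/90}\bigr).
\end{equation}
The congruence $x^2\equiv w\pmod{n^2}$ has $O(n^\ep)$ solutions, so also $\Sigma_\fk(T)\ll T^\ep(T/n^2+1)$. Compare the two estimates at $T$ and $2T$, with $T$ a large fixed power of $|D|n$. This shows that $a_\fk,b_\fk\ll(|D|n)^\ep n^{-2}$.

If $n>T^{2/3}$, then $x^2-an^2=w$ with $0<|a|\le T^{2/3}$. By \eqref{pell}, all such $\fk$ together contribute $O(T^{2/3+\ep})$. For a small fixed $\delta_1>0$, the ideals with $n>T^{\delta_1}$ therefore contribute $O(T^{1-\delta_1+\ep})$, and so do their main terms. Summing \eqref{sigmak} over $n\le T^{\delta_1}$ finishes the proof.
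\end{proof}

\subsection{Proof of Theorem \ref{discthm}}
We estimate the sum in Proposition \ref{reduction}, which is over $|y|w^2<16X$. The part $|y|<1$ of this region contributes $O(X^{1/4})$ to the integrals below, and we ignore it.

First let $r_2=1$. Then $y<0$, so $|y|\le w$ and $x^2<4D$. The forms with $D\mid x$ have $x=0$, with $O(1)$ exceptions, so they number $O(X^{1/3+\ep})$. The regions which occur have $YW\ll X^{2/3}$. Hence Theorem \ref{box} gives
\[
N_{\disc}^{(1)}(X)=\frac{\fS}{32}\iint_{y<0,\ |y|w^2<16X}(\log|y|+\kappa)\,dx\,dy+O(X^{1/3+\ep}).
\]
The substitution $y=-tx^2$ shows that the area is $\frac83X^{1/2}\int_0^\infty t^{-1/2}(1+t)^{-1}dt=\frac{8\pi}3X^{1/2}$. By scaling, the mean of $\log|y|$ is $\frac13\log X$ plus a constant. This settles the case $r_2=1$.

Now let $r_2\in\{0,2\}$. Define
\[
\cV(t,T)=4\sum_\pm\int_{|x^2\pm4t|<T^2}\varrho^{(r_2)}(x,x^2\pm4t)\,dx,
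\]
which is the density of the main term in Theorem \ref{box} with respect to $t=|D|$. From the table, for $0<t\le T^2$ we have
\begin{equation}\label{V}
\cV(t,T)=T(a\log T+b)+O\bigl(t^{1/2}(1+|\log t|+|\log T|)\bigr).
\end{equation}
Here $b$ is a constant, $a=\fS$ if $r_2=0$, and $a=3\fS$ if $r_2=2$.

\emph{The averages of $a_D$ and $b_D$.} Let $K\ge2$, and let $T$ be a large fixed power of $K$. We count the forms with $|D|\le K$ and $|y|<T^2$ in two ways: by Proposition \ref{fixed}, and by Theorem \ref{box} together with \eqref{V}. The forms with $D\mid x$, which include those with $D=1$, number $O(T^{1+\ep})$. The part $|w|<1$ of the integral obeys the same bound. After division by $T$ we obtain
\[
\sum_{|D|\le K}(a_D\log T+b_D)=K(a\log T+b)+O(K^{1/2+\ep}).
\]
The same holds with $2T$ in place of $T$. Therefore
\begin{equation}\label{averages}
\sum_{|D|\le K}a_D=aK+O(K^{1/2+\ep}),\qquad\sum_{|D|\le K}b_D=bK+O(K^{1/2+\ep}).
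\end{equation}

\emph{Small $D$.} Take $K=X^{\delta_2}$ with $\delta_2>0$ small and fixed, and put
\[\cV_0(t)=\frac{X^{1/2}}t\Bigl(a\log\frac{X^{1/2}}t+b\Bigr).\]
Apply Proposition \ref{fixed} with $T=X^{1/2}/|D|$, and sum by parts using \eqref{averages}. The forms with $|D|\le K$ contribute
\begin{equation}\label{smallD}
\int_1^K\cV_0(t)\,dt+X^{1/2}(c_1\log X+c_2)+O\bigl(X^{1/2+\ep}K^{-1/2}+K^{O(1)}X^{(1-\delta_0)/2}\bigr)
\end{equation}
for certain constants $c_1,c_2$.

\emph{Large $D$.} The forms with $|D|>K$ lie in regions with $YW\ll X/K$. Those with $D\mid x$ and $x\ne0$ have $x\ll X^{1/2}/|D|$, so they number $O(X^{1/2+\ep}/K)$. Those with $x=0$ number $O(X^{1/3+\ep})$. By Theorem \ref{box}, this range contributes
\[\int_K^\infty\cV(t,X^{1/2}/t)\,dt+O(X^{1/2+\ep}K^{-1/2}).\]
Put $t=X^{1/3}\tau$ and rescale $x$ by $X^{1/6}$. This gives
\[
\cV(t,X^{1/2}/t)-1_{\tau\le1}\cV_0(t)=X^{1/6}\bigl(V_1(\tau)\log X+V_2(\tau)\bigr),
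\]
with $V_1,V_2$ independent of $X$. Both are integrable on $(0,\infty)$. Near $0$ this follows from \eqref{V}, and for large $\tau$ the rescaled range of $x$ has length $O(\tau^{-5/2})$. By \eqref{V} again, the integral of the left side over $0<t<K$ is $O(K^{3/2}\log X)$. So the forms with $|D|>K$ contribute
\begin{equation}\label{largeD}
\int_K^{X^{1/3}}\cV_0(t)\,dt+X^{1/2}(c_3\log X+c_4)+O(X^{1/2+\ep}K^{-1/2}).
\end{equation}
Finally,
\[\int_1^{X^{1/3}}\cV_0(t)\,dt=X^{1/2}\Bigl(\frac a9(\log X)^2+\frac b3\log X\Bigr).\]
Add \eqref{smallD} and \eqref{largeD}, take $\delta_2$ small enough, and divide by $4$.\qed

\begin{thebibliography}{99}
\bibitem{ASVW} S.~A. Altu\u{g}, A. Shankar, I. Varma and K.~H. Wilson, \emph{The number of $D_4$-fields ordered by conductor}, J. Eur. Math. Soc. 23 (2021), 2733--2785.
\bibitem{Bha} M. Bhargava, \emph{Higher composition laws III: The parametrization of quartic rings}, Ann. of Math. 159 (2004), 1329--1360.
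\bibitem{BM} B.~J. Birch and J.~R. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. 24 (1972), 385--394.
\bibitem{BHB} T.~D. Browning and D.~R. Heath-Brown, \emph{Counting rational points on hypersurfaces}, J. reine angew. Math. 584 (2005), 83--115.
\bibitem{CDO} H. Cohen, F. Diaz y Diaz and M. Olivier, \emph{Enumerating quartic dihedral extensions of $\bQ$}, Compositio Math. 133 (2002), 65--93.
\bibitem{Est} T. Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. 105 (1931), 653--662.
\bibitem{Fri} M. Friedrichsen, \emph{A secondary term for $D_4$ quartic fields ordered by conductor}, preprint, 2021.
\bibitem{Hoo} C. Hooley, \emph{On the number of divisors of quadratic polynomials}, Acta Math. 110 (1963), 97--114.
\bibitem{MT} K.~J. McGown and A. Tucker, \emph{An improved error term for counting $D_4$-quartic fields}, arXiv:2307.14564.
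\bibitem{Nak} J. Nakagawa, \emph{Binary forms and orders of algebraic number fields}, Invent. Math. 97 (1989), 219--235.
\bibitem{Ric} G. Ricci, \emph{Ricerche aritmetiche sui polinomi}, Rend. Circ. Mat. Palermo 57 (1933), 433--475.
\bibitem{TX} C. Tsang and S.~Y. Xiao, \emph{The number of quartic $D_4$-fields with monogenic cubic resolvent ordered by conductor}, Trans. Amer. Math. Soc. 374 (2021), 1987--2033; arXiv:1712.08552.
\bibitem{Wood} M.~M. Wood, \emph{Quartic rings associated to binary quartic forms}, Int. Math. Res. Not. (2012), 1300--1320.
\bibitem{Xiao} S.~Y. Xiao, \emph{Elliptic curves with a rational $2$-torsion point ordered by conductor and the boundedness of average rank}, arXiv:2303.16476.
\bibitem{Zag} D. Zagier, \emph{Zetafunktionen und quadratische K\"orper}, Springer, 1981.
\end{thebibliography}

\end{document}
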